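\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\dpa}{\overline{\partial}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strong openness of multiplier submodule sheaves]{A short proof of strong openness for multiplier submodule sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the strong openness theorem of Liu-Xiao-Yang-Zhou for Nakano semi-positive singular Hermitian metrics, in the general form where the sequence of metrics need not be monotone. The proof solves one $\dpa$-equation for each metric, with a bounded smooth weight, and concludes by Krull's intersection theorem. We also reprove their effectiveness and $L^2$ extension theorems with sharp constants, their stability theorem with a corrected range of exponents, and their solution of Lempert's problem.
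\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Strong openness of multiplier ideal sheaves}

For a plurisubharmonic (psh) function $\phi$, let $\cI(\phi)$ be the sheaf of holomorphic germs $f$ with $|f|^2e^{-\phi}\in L^1_{\rm loc}$. Demailly conjectured that $\cI(\phi)=\bigcup_{\ve>0}\cI((1+\ve)\phi)$. Berndtsson \cite{Ber} settled the case $\cI(\phi)=\cO$. Guan-Zhou \cite{GZ} settled the general case, using the Ohsawa-Takegoshi theorem and induction on the dimension.

Another approach starts from approximation in weighted Bergman spaces. Chen \cite[Lemma 3.3]{C15} obtained such an approximation from the Donnelly-Fefferman estimate and used it to reprove Berndtsson's theorem. His recent lectures \cite[Lemma 3.1.12, Theorem 3.1.14]{C26a} contain a short proof of the Guan-Zhou theorem which ends with Krull's intersection theorem. He notes there that L.~Zhang and Z.~Zhang independently derived strong openness from the stability of weighted Bergman kernels.

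\subsection{Strong openness on vector bundles}

Let $E$ be a holomorphic vector bundle of finite rank over an $n$-dimensional complex manifold $X$. By a singular Hermitian metric we mean a measurable field $h$ of Hermitian forms on $E$, finite and positive definite almost everywhere. The germs $f\in\cO(E)$ with $|f|^2_h\in L^1_{\rm loc}$ form the \emph{multiplier submodule sheaf} $\cE(h)$. The following notion of Nakano positivity is due to Inayama and is based on a theorem of Deng-Ning-Wang-Zhou \cite{DNWZ}.

\begin{defi}[\cite{In,LXYZ}]\label{def}
The metric $h$ is \emph{Griffiths semi-positive} if $\log|\xi|^2_{h^*}$ is psh for all local holomorphic sections $\xi$ of $E^*$. It is \emph{Nakano semi-positive} if the following holds in addition. Let $U$ be a Stein open set over which $E$ is trivial, $\omega$ a K\"ahler form and $\psi$ a smooth strictly psh function on $U$. For each smooth $\dpa$-closed $E$-valued $(n,1)$-form $\alpha$ on $U$ which makes the right side below finite, $\dpa u=\alpha$ has a solution with
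\begin{equation}\label{opt}
\int_U|u|^2_{\omega,h}e^{-\psi}dV_\omega\le\int_U\big\langle[\im\pa\dpa\psi\otimes{\rm Id}_E,\Lambda_\omega]^{-1}\alpha,\alpha\big\rangle_{\omega,h}e^{-\psi}dV_\omega .
\end{equation}
\end{defi}

Lempert \cite{Lem} proved strong openness for metrics which are increasing limits of $C^2$ Nakano semi-positive metrics. Liu-Xiao-Yang-Zhou removed the need for such approximations. Their strong openness theorem, which we take as the main theorem of \cite{LXYZ}, reads as follows.

\begin{thm}[{\cite[Theorems 1.4 and 1.9]{LXYZ}}]\label{main}
Let $h$ be a singular Hermitian metric on $E$ that locally dominates a continuous Hermitian metric. Let $h_j\ge h$ be Nakano semi-positive singular Hermitian metrics with $\log\det h_j\to\log\det h$ locally in measure. Then
$$\sum_j\cE(h_j)=\cE(h).$$
In particular, $\bigcup_j\cE(h_j)=\cE(h)$ when $h_j$ decreases to $h$.
\end{thm}

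The only proofs known to us in this generality are the two in \cite{LXYZ}. The first follows Guan-Zhou and Lempert. It needs an $L^2$ extension theorem and a restriction theorem for singular Nakano positivity, both resting on the generalized Siu lemma of Zhou-Zhu \cite{ZZ}. The second uses an extension theorem of openness type obtained by three successive normal family arguments, the coherence of $\cE(h_j)$, and a differential inequality for integrals over sublevel sets. Under the stronger hypothesis of strong Nakano positivity there is also a reduction to line bundles \cite{LLYZ}.

Our proof uses none of these tools, nor a twisted estimate, nor the rank one case of the theorem. Besides the definition it needs three standard facts: $-\log\det h_j$ is psh, Skoda's integrability lemma, and Krull's theorem. The ideas are the following.

\smallskip
$\bullet$ Submodules are closed. So it suffices to approximate a section $f$ of $\cE(h)$ by sections of $\cE(h_j)$. This scheme is that of \cite{C15,C26a} in rank one, and we claim no credit for it. In higher rank, Xiao-Yu \cite{XY} recently proved approximation theorems of this kind \emph{from} the results of \cite{LXYZ}. We need a direct proof.

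\smallskip
$\bullet$ Put $\vp_j=-\log\det h_j$, and cut $f$ off across the wide shell $\{-2t\le\vp_j\le-t\}$. A convex function of $\vp_j/t$, bounded independently of $j$ and $t$, supplies the curvature for \eqref{opt}. On the shell $h_j$ is bounded, so as $j\to\infty$ the error is controlled by the tail $\int_{\{\det h\ge e^t\}}|f|_h^2$ of a convergent integral. A weight of the same shape appears in \cite[Theorem 4.7]{LXYZ} for shells of width at most $1$. Widening the shell makes the differential inequality unnecessary.

\smallskip
$\bullet$ The level $t$ and the smoothing of $\vp_j$ are fixed before the equation is solved. Thus each $h_j$ requires one equation, and no limit of solutions has to be extracted.

\smallskip
The proof of Theorem \ref{main} ends in Section 3. The later sections are supplements, which treat the other theorems stated in the introduction of \cite{LXYZ}.

\subsection{Notation}
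We write $\vp=-\log\det h$ and $\vp_j=-\log\det h_j$ in a local frame. The Euclidean metric of the frame is $I$, and $B$ is the unit ball of $\C^n$. On open subsets of $\C^n$ we identify $E$ with $K_X\otimes E$. Volume forms are omitted, and inequalities between singular metrics are needed only almost everywhere.

\subsection{Organization}
Section 2 collects the standard facts, and Section 3 proves Theorem \ref{main}. Section 4 derives effectiveness and $L^2$ extension \cite[Theorems 1.8 and 1.3]{LXYZ} from one lemma. Section 5 treats stability and Griffiths semi-positive $h_j$ \cite[Theorems 1.11 and 1.5]{LXYZ}. Section 6, which is independent of the others, answers Lempert's problem.

\section{Preliminaries}

\subsection{Plurisubharmonic functions and singular Hermitian metrics}

\begin{lem}[\cite{Sk}]\label{skoda}
If $\phi$ is psh and $\phi(x)>-\infty$, then $e^{-\phi}$ is integrable near $x$.
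\end{lem}

If $h'\ge h$ are positive definite forms, the eigenvalues of $h'$ relative to $h$ are at least $1$, so none exceeds their product. Hence
\begin{equation}\label{det}
h\le h'\le\frac{\det h'}{\det h}\,h .
\end{equation}

Let $h$ be Griffiths semi-positive. Then $\vp$ is psh \cite[Proposition 1.3]{Rau}. The diagonal entries of $h^*$ are psh, hence locally bounded. With \eqref{det} this gives, locally,
\begin{equation}\label{bounds}
C^{-1}I\le h\le Ce^{-\vp}I,\qquad\text{where $C=1$ if $h\ge I$.}
\end{equation}

We use Nakano semi-positivity only in the following form.

\begin{lem}\label{solve}
Let $h$ be Nakano semi-positive and let $U,\psi$ be as in Definition \ref{def}. Suppose that $\im\pa\dpa\psi\ge\lambda\,\im\pa y\wedge\dpa y$ for smooth real functions $y$ and $\lambda\ge0$. Let $v,w$ be smooth sections of $K_X\otimes E$ on $U$ with $\dpa v=\lambda\,\dpa y\wedge w$. Then some holomorphic section $g$ satisfies
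$$\int_U|v-g|_h^2e^{-\psi}\le\int_U\lambda|w|_h^2e^{-\psi}.$$
\end{lem}

\begin{proof}
Assume the right side is finite. The hypothesis on $\psi$ says that $\lambda|\dpa y|^2_{\im\pa\dpa\psi}\le1$. For $\alpha=\dpa v$, the integrand on the right of \eqref{opt} is $\lambda^2|\dpa y|^2_{\im\pa\dpa\psi}|w|_h^2e^{-\psi}\le\lambda|w|_h^2e^{-\psi}$. Take $g=v-u$. It is $\dpa$-closed and, by \eqref{bounds}, locally square integrable, so it is holomorphic.
\end{proof}

\subsection{Closedness of submodules}
We recall the proof of a classical fact.

\begin{lem}\label{closed}
Let $M\subset\cO_0^{\ell}$ be a submodule. If holomorphic maps $f_j$ converge to $f$ uniformly near $0$ and their germs lie in $M$, then the germ of $f$ lies in $M$.
\end{lem}

\begin{proof}
Let $\mathfrak m\subset\cO_0$ be the maximal ideal. The image of $M$ in the finite-dimensional space $\cO_0^\ell/\mathfrak m^k\cO_0^\ell$ is a linear subspace, hence closed. Taylor coefficients converge, so $f\in M+\mathfrak m^k\cO_0^\ell$ for all $k$. Krull's intersection theorem gives $\bigcap_k\mathfrak m^k(\cO_0^\ell/M)=0$, so $f\in M$.
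\end{proof}

\section{Strong openness property}

\begin{pro}\label{approx}
Let $h_j\ge I$ be Nakano semi-positive metrics on a trivial bundle over a neighborhood of $\overline B$, converging in measure on $B$ to a singular Hermitian metric $h$. Let $f$ be a bounded holomorphic section on $B$ with $\int_B|f|_h^2<\infty$. Then there are holomorphic sections $f_j$ on $B$ such that
$$\sup_j\int_B|f_j|^2_{h_j}<\infty\qquad\text{and}\qquad\int_B|f_j-f|^2\to0 .$$
In particular, $f_j\to f$ locally uniformly.
\end{pro}

\begin{proof}
{\bf Step One: Choose the cut-off.}
We may assume $|f|\le1$. Put
$$d_j=\max\{|f|^2_{h_j}-|f|^2_h,\,0\}.$$
Then $d_j\to0$ in measure, and $d_j\le e^{-\vp_j}$ by \eqref{bounds}. For fixed $t$, bounded convergence gives $\int_{B\cap\{\vp_j\ge-2t\}}d_j\to0$. Hence, if positive numbers $t_j$ tend to $\infty$ slowly enough,
$$\int_{B\cap\{\vp_j\ge-2t_j\}}d_j\to0 .$$

Fix $j$. The set $K=\overline B\cap\{\vp_j\ge-2t_j\}$ is compact, and by Lemma \ref{skoda} $e^{-\vp_j}$ is integrable on a neighborhood of $K$. The usual convolutions $\vp_{j,\delta}\le0$ are smooth and psh near $\overline B$, and decrease to $\vp_j$ as $\delta\searrow0$. So the compact sets $K_\delta=\overline B\cap\{\vp_{j,\delta}\ge-2t_j\}$ decrease to $K$ and eventually lie in that neighborhood. Choose $\delta$ with $\int_{K_\delta\setminus K}e^{-\vp_j}<1/j$, and set $\tau_j=\vp_{j,\delta}/t_j$.

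We have $\vp_j/t_j\le\tau_j\le0$, and $\vp_j$ converges in measure to $\vp$, which is finite almost everywhere. Therefore
\begin{equation}\label{cut}
\tau_j\to0\ \text{ in measure on $B$},\qquad \ve_j:=\int_{B\cap\{\tau_j\ge-2\}}d_j\to0,
\end{equation}
and each $\ve_j$ is finite.

\medskip
\noindent{\bf Step Two: Solve one $\dpa$-equation.}
Fix a smooth function $\chi$ on $\mathbb R$ with $\chi=0$ on $(-\infty,-2]$, $\chi=1$ on $[-1,\infty)$ and $0\le\chi'\le2$. The function
$$\psi_j=|z|^2+\int_{-\infty}^{\tau_j}\chi(t)\,dt$$
is smooth and strictly psh on $B$. It satisfies $0\le\psi_j\le3$ and $\im\pa\dpa\psi_j\ge\chi'(\tau_j)\,\im\pa\tau_j\wedge\dpa\tau_j$. Lemma \ref{solve}, with $v=\chi(\tau_j)f$, $w=f$ and $\lambda=\chi'(\tau_j)$, gives a holomorphic $f_j$ with
$$\int_B|\chi(\tau_j)f-f_j|^2_{h_j}\le e^3\int_B\chi'(\tau_j)|f|^2_{h_j}\le2e^3\Big(\ve_j+\int_{B\cap\{\tau_j\le-1\}}|f|^2_h\Big).$$
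The right side is finite and tends to $0$, by \eqref{cut} and the integrability of $|f|_h^2$.

The first assertion follows because $\int_B|\chi(\tau_j)f|^2_{h_j}\le\ve_j+\int_B|f|_h^2$. The second follows because $h_j\ge I$ and $\chi(\tau_j)f\to f$ in $L^2(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $h_j\ge h$, we have $\sum_j\cE(h_j)\subset\cE(h)$. Conversely, let $f\in\cE(h)_x$. Choose coordinates centered at $x$ and a frame such that $h\ge I$ near $\overline B$, $f$ is holomorphic near $\overline B$, and $\int_B|f|_h^2<\infty$. By \eqref{det},
\begin{equation}\label{sandwich}
h\le h_j\le e^{\vp-\vp_j}h,
\end{equation}
so $h_j\to h$ in measure on $B$. By Proposition \ref{approx}, $f$ is a locally uniform limit of sections whose germs lie in $M=\sum_j\cE(h_j)_x$. By Lemma \ref{closed}, $f\in M$.

If $h_j$ decreases to $h$, then $\vp_j\to\vp$ almost everywhere and the sheaves $\cE(h_j)$ increase, so the sum is a union.
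\end{proof}

\section{Effectiveness and $L^2$ extension}

From now on we also use the H\"ormander-Demailly theorem \cite{D82}: for psh $\phi$, the rank one metric $e^{-\phi}$ is Nakano semi-positive in the sense of Definition \ref{def}.

\subsection{A comparison of two weights}
Let $c(t)$ be either $e^{-t}$ or $(1+t)^{-2}$. For $0<a<1$ put
$$\rho(t)=\int_0^tc,\qquad c_a(t)=a\,c(at),\qquad\rho_a(t)=\rho(at).$$
The next lemma uses the change of weight of Berndtsson-Charpentier \cite{BC}, which was applied to extension problems in \cite{C11,Bl,LXYZ}. It is closest to Chen's argument in \cite{C26b}, whose iteration is replaced here by a single projection.

\begin{lem}\label{compare}
Let $X$ be Stein, $h$ Nakano semi-positive, and $U\Subset X$ a Stein open set over which $E$ is trivial. Let $\phi$ and $-y$ be smooth psh functions on $U$ with $\inf_Uy>0$. Take all norms with respect to $he^{-\phi}$, and evaluate all functions of $t$ at $y$. If $F$ is a holomorphic section of $K_X\otimes E$ on $U$ with $\int_Uc_a|F|^2<\infty$, then there is a holomorphic section $G$ with
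$$\int_Uc\,|F-G|^2\le\int_Uc_a|F|^2,\qquad\int_U\rho\,|G|^2\le\int_U\frac{(\rho-\rho_a)^2}{\rho}|F|^2<\infty .$$
\end{lem}

\begin{proof}
Put $W(t)=\int_0^t(\rho-\rho_a)$, so that $W,W'>0$ for $t>0$ and $W''=c-c_a$. The function $\Phi(t)=\rho^2/c-\int_0^t\rho$ equals $e^t-1-t$ or $t^2-t+\log(1+t)$. It is strictly convex and vanishes at $0$, so
$$\gamma:=\frac{\rho^2}{c}-\frac{\rho_a^2}{c_a}-W=\Phi(t)-\frac{\Phi(at)}a>0 .$$
It follows that
$$\Delta:=W'^2-WW''=\frac{(c_a\rho-c\rho_a)^2}{cc_a}+\gamma W''>0;$$
use the first expression where $W''\le0$ and the second where $W''>0$.

On $U$, $\rho$ has a positive lower bound and $W'^2\le(1-\rho_a)^2\le c_a/a$. Thus $W'F/\rho$ belongs to the weighted space $L^2(\rho)$. Let $G$ be its orthogonal projection onto the holomorphic sections in $L^2(\rho)$. This gives the second estimate.

Set $p=W'F-\rho G$ and $q=W''F-cG$. Since $\rho/W$ is bounded on $U$, the section $v=p/W$ lies in $L^2(W)$ and is orthogonal there to all holomorphic sections. Moreover,
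$$\dpa v=\dpa y\wedge\frac{Wq-W'p}{W^2},\qquad\im\pa\dpa(-\log W)\ge\frac{\Delta}{W^2}\,\im\pa y\wedge\dpa y .$$
Apply Lemma \ref{solve} with $\psi=\phi-\log W+\ve\psi_0$, where $\psi_0$ is smooth, bounded and strictly psh on $U$. Using the orthogonality and letting $\ve\to0$, we get
\begin{equation}\label{min}
\int_U\frac{|p|^2}{W}\le\int_U\frac{|Wq-W'p|^2}{W\Delta},
\end{equation}
where the left side is finite. On the other hand, pointwise,
\begin{align*}
\frac{|Wq-W'p|^2}{W\Delta}-\frac{|p|^2}{W}
&=\frac{W|q|^2-2W'\operatorname{Re}\langle p,q\rangle+W''|p|^2}{\Delta}\\
&=-W''|F|^2+2c\operatorname{Re}\langle F,G\rangle-\Big(c+\frac{cc_a\gamma}{\Delta}\Big)|G|^2\\
&\le c_a|F|^2-c\,|F-G|^2 .
\end{align*}
The coefficient of $|G|^2$ comes from the identity $Wc^2-2W'\rho c+W''\rho^2+c\Delta=-cc_a\gamma$. Integrating and using \eqref{min} gives the first estimate.
\end{proof}

\subsection{Effectiveness of strong openness}

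\begin{thm}\label{eff}
Let $h$ be Nakano semi-positive on a trivial bundle over a Stein domain $D\subset\C^n$, with $\vp<0$. Let $F$ be holomorphic with $A:=\int_D|F|_h^2<\infty$. For every $\beta>0$ there is a holomorphic section $G_\beta$ with
$$\int_D|F-G_\beta|^2_h\,e^{\vp}\le\frac{\beta}{1+\beta}A,\qquad\int_D|G_\beta|_h^2\,e^{-\beta\vp}(1-e^{\vp})\le A .$$
Moreover, $\bigcup_{\beta>0}\cE(he^{-\beta\vp})=\cE(h)$.
\end{thm}

\begin{proof}
Exhaust $D$ by Stein open sets $U_\nu\Subset D$. Let $\widetilde\vp_\nu<0$ be convolutions of $\vp$, defined near $\overline U_\nu$ and decreasing to $\vp$. Apply Lemma \ref{compare} on $U_\nu$ with
$$c=e^{-t},\qquad a=\frac\beta{1+\beta},\qquad\phi=\beta\widetilde\vp_\nu,\qquad y=-(1+\beta)\widetilde\vp_\nu .$$
Then $ce^{-\phi}=e^{\widetilde\vp_\nu}$, $c_ae^{-\phi}=a$, $\rho\ge1-e^{\widetilde\vp_\nu}$ and $(\rho-\rho_a)^2/\rho\le1-\rho_a=e^{\phi}$. This gives both estimates on $U_\nu$, with $\widetilde\vp_\nu$ in place of $\vp$. The second one allows us to apply Montel's theorem, and Fatou's lemma gives both estimates for a limit $G_\beta$.

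By the second estimate the $G_\beta$ form a normal family. By the first, they converge to $F$ as $\beta\to0$. The last assertion follows from Lemma \ref{closed}, on taking for $D$ a small ball around a given point.
\end{proof}

\begin{rem}
This implies \cite[Theorem 1.8]{LXYZ}. Let $c_o=\sup\{\beta\ge0:F\in\cE(he^{-\beta\vp})_o\}$, which we may suppose finite. Let $C^+$ be the infimum of $\int_D|F-G|_h^2e^{\vp}$ over holomorphic $G$ with germ in $\bigcup_{\beta>c_o}\cE(he^{-\beta\vp})_o$. Theorem \ref{eff} gives $C^+\le c_oA/(1+c_o)$. Hence
$$(1+1/\beta)\,C^+>A\quad\Longrightarrow\quad F\in\cE(he^{-\beta\vp})_o .$$
In \cite{LXYZ} the factor $1+1/\beta$ is replaced by $\theta(\beta)=1+\int_0^\infty(1-e^{-g_\beta(t)})e^tdt$, where $g_\beta(t)=\int_t^\infty s^{-1}e^{-1-(1+\beta)s}ds$. This is smaller, since
$$\theta(\beta)\le1+\int_0^\infty\frac{e^s-1}{s}\,e^{-1-(1+\beta)s}ds\le1+\frac1{e\beta}.$$
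In rank one the factor $1+1/\beta$ is due to Guan \cite{G}. The example $F=1$, $h=|z|^{-2/(1+\beta)}$ on the unit disc shows that it is sharp.
\end{rem}

\subsection{An $L^2$ extension theorem}
Let $X$ be a Stein manifold with a K\"ahler metric, and let $s:X\to\C^k$ be holomorphic. Put $r=|s|^2$ and $S=\{s=0\}$. Where $s$ is a submersion, let $d\mu_r$ be the measure on $S$ obtained as the weak limit of $\ve^{-2k}\mathbf 1_{\{r<\ve^2\}}dV$.

\begin{thm}\label{ext}
Let $h$ be Nakano semi-positive and $r\le e^{-2}$. Suppose that neither $ds_1\wedge\dots\wedge ds_k$ nor $e^\vp$ vanishes identically on any irreducible component of $S$. Then every holomorphic section $f$ of $(K_X\otimes E)|_S$ with $J:=\int_S|f|_h^2\,d\mu_r<\infty$ has a holomorphic extension $F$ with
$$\int_X\frac{|F|_h^2}{r^k(\log r)^2}\le\frac k2\,J .$$
\end{thm}

The constant is attained for $s=z$ on the ball $\{|z|<e^{-1}\}\subset\C^k$ with a flat metric. For the optimal estimate without the weight $r^{-k}(\log r)^{-2}$, see Liu-Xu-Zhang \cite{LXZ}. For optimal estimates under a different notion of singular Nakano positivity, see Guan-Mi-Yuan \cite{GMY}.

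\begin{proof}
{\bf Step One: Standard reductions.}
We may assume that $X$ is connected and $S\ne\emptyset$. Then $s_1\not\equiv0$, and $r<e^{-2}$ by the maximum principle. The function $r^k(\log r)^2$ is bounded, and $L^2$ holomorphic sections extend across proper analytic sets. So we may delete from $X$ the zero set of any holomorphic function that does not vanish identically on a component of $S$.

By Cartan's Theorem B, every analytic set containing no component of $S$ lies in such a zero set, and $E$ is trivial off such a zero set. For psh $\phi$, the non-integrability locus of $e^{-\phi}$ is analytic \cite{Bom}, and it lies in $\{\phi=-\infty\}$ by Lemma \ref{skoda}. After finitely many deletions, $E$ is trivial, $s$ is a submersion along $S$, $e^{-\vp}\in L^1_{\rm loc}(X)$ and $e^{-2\vp}|_S\in L^1_{\rm loc}(S)$.

Fix any holomorphic extension $\hat f$ of $f$ and a Stein open set $U\Subset X$. By \eqref{bounds}, $\int_U|\hat f|_h^2<\infty$.

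\medskip
\noindent{\bf Step Two: Integrals over tubes.}
We show that
\begin{equation}\label{tube}
\limsup_{x\to0}\ x^{-k}\int_{U\cap\{r<x\}}|\hat f|_h^2\le J .
\end{equation}
This takes the place of the lemma of \cite{ZZ}. In local coordinates $(s,z)$ near a point of $S$, put $h_\ve(w,z)=h(\ve w,z)$ for $\ve\ge0$.

Let $u\ge0$ be psh. Then $\limsup_{\ve\to0}\sup_{|w|\le R}u(\ve w,z)\le u(0,z)$, while the mean of $u(\ve w,z)$ over $\{|w|\le R\}$ is at least $u(0,z)$. Hence $u(\ve w,z)\to u(0,z)$ in $L^1_{\rm loc}$. Taking $u=|\xi|^2_{h^*}$ with $\xi$ constant and polarizing, we see that $h_\ve\to h_0$ locally in measure.

Now apply Proposition \ref{approx} on small balls, along any sequence $\ve\to0$, to the section $1$ and a fixed multiple of the rank one metrics $(\det h_\ve)^2$. The approximants tend to $1$ locally uniformly, so $\det h_\ve$ is bounded in $L^2$ on each compact set as $\ve\to0$. (This is a case of the semicontinuity theorem of \cite{DK}.) By \eqref{bounds} and Vitali's theorem, $h_\ve\to h_0$ in $L^1_{\rm loc}$. The substitution $s=\ve w$ and a partition of unity give \eqref{tube}.

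\medskip
\noindent{\bf Step Three: Apply Lemma \ref{compare}.}
On $U\setminus\{s_1=0\}$ take
$$c=(1+t)^{-2},\qquad\phi=k\log r,\qquad y=-1-\tfrac12\log r .$$
Then $c(y)=4/(\log r)^2$ and $c_a(y)e^{-\phi}=\sigma_a(r)$, where $\sigma_a(x)=x^{-k}c_a(-1-\frac12\log x)$ is decreasing on $(0,e^{-2})$.

Let $J'>J$. Choose $x_0<e^{-2}$ such that the integral in \eqref{tube} is at most $J'x^k$ for $x\le x_0$. Integrating over the superlevel sets of $\sigma_a$, we obtain
$$\int_{U\cap\{r<x_0\}}\sigma_a(r)|\hat f|_h^2\le J'\int_0^{x_0}\sigma_a(x)\,kx^{k-1}dx\le2kJ'\int_0^\infty c_a=2kJ' .$$
On $\{r\ge x_0\}$ we have $\sigma_a(r)\le ax_0^{-k}$. So Lemma \ref{compare} gives a holomorphic $G$ with
$$4\int_U\frac{|\hat f-G|_h^2}{r^k(\log r)^2}\le2kJ'+ax_0^{-k}\int_U|\hat f|_h^2,\qquad\int_U\frac{|G|_h^2}{r^k}<\infty .$$
By the second inequality $G$ extends to $U$. It vanishes on $S\cap U$, because $r^{-k}$ is not integrable near any point of $S$. Thus $\hat f-G$ extends $f$. Let $a\to0$, $J'\to J$ and $U\nearrow X$, and conclude by Montel's theorem and Fatou's lemma.
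\end{proof}

\section{Stability}

We need Cartan's quantitative form of Lemma \ref{closed}.

\begin{lem}[{\cite[Chapter II, Section D]{GR}}]\label{cartan}
Let $g_1,\dots,g_m$ generate a submodule $M\subset\cO_0^\ell$, and let $\Omega$ be a neighborhood of $0$. There are a neighborhood $V$ of $0$ and a constant $C$ such that every bounded holomorphic $F$ on $\Omega$ with germ in $M$ equals $\sum a_ig_i$ on $V$, with $a_i$ holomorphic and $|a_i|\le C\sup_\Omega|F|$.
\end{lem}

\begin{thm}\label{stab}
Near a point $o$, let $h$ be Nakano semi-positive and let $h_j\ge h$ be Griffiths semi-positive, with $\vp_j\to\vp$ locally in measure. Then
$$b:=\sup\{\beta\ge0:\cE(he^{-\beta\vp})_o=\cE(h)_o\}>0 .$$
Suppose that holomorphic sections $F_j$ with germs in $\cE(h)_o$ converge to $F$ uniformly near $o$. Then for each $0<p<1+b$, $|F_j|^2_{h_j}\to|F|_h^2$ in $L^p$ on a neighborhood of $o$. Moreover, $\cE(h_j)_o=\cE(h)_o$ for all large $j$.
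\end{thm}

\begin{proof}
Let $e_1,\dots,e_N$ generate $\cE(h)_o$. Theorem \ref{eff}, applied to these germs, gives $b>0$.

As in \cite{LXYZ}, the main point is the following claim: for each $q>0$, the integrals of $e^{q(\vp-\vp_j)}$ over some neighborhood of $o$ are bounded for large $j$. Let the components of $g=(g_1,\dots,g_m)$ generate $\cI(q\vp)_o$. Choose coordinates centered at $o$ and a frame such that $g$ is holomorphic and $\vp\le0$ near $\overline B$, and $\int_B|g|^2e^{-q\vp}<\infty$. Proposition \ref{approx} in rank one gives $g^{(j)}\to g$ with $\int_B|g^{(j)}|^2e^{-q\vp_j}$ bounded. The components of $g^{(j)}-g$ lie in $\cI(q\vp)_o$. By Lemma \ref{cartan} with $\Omega=\frac12B$, we have $|g^{(j)}-g|\le|g|/2$ on a fixed neighborhood $V$ for large $j$.

Next we argue as in \cite{D92}. Let $z_0\in V$ with $\vp(z_0)>-\infty$. Theorem \ref{ext} in rank one, with $s=(z-z_0)/(2e)$, gives $G\in\cO(B)$ with $|G(z_0)|^2=e^{q\vp(z_0)}$ and $\int_B|G|^2e^{-q\vp}\le C_n$. These functions are uniformly bounded on $\frac12B$, so Lemma \ref{cartan} gives $e^{q\vp}\le C|g|^2$ on $V$. Hence $e^{q(\vp-\vp_j)}\le4C|g^{(j)}|^2e^{-q\vp_j}$ on $V$ for large $j$, which proves the claim.

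Choose $0<\beta<b$ and $p'$ with $p<p'<1+\beta$. By \eqref{sandwich}, Lemma \ref{cartan} and \eqref{bounds}, on a fixed neighborhood of $o$ and for large $j$,
$$|F_j|^2_{h_j}\le Ce^{\vp-\vp_j}\sum_i|e_i|_h^2,\qquad|e_i|_h^{2(1+\beta)}\le C|e_i|_h^2e^{-\beta\vp}\in L^1 .$$
By the claim and H\"older's inequality, $|F_j|^2_{h_j}$ is bounded in $L^{p'}$ near $o$ for large $j$. It converges to $|F|_h^2$ in measure, hence in $L^p$ by Vitali's theorem. Taking $F_j=e_i$ and $p=1$ gives the last assertion.
\end{proof}

\begin{rem}
In \cite[Theorem 5.2]{LXYZ} convergence is proved for some $p>1$. In \cite[Theorem 1.11]{LXYZ} it is stated for $p<1+c_o$, where $c_o$ is the exponent of the limit $F$, and this range is too large. On $\C$ take $h_j=h=|z|^{-1}$, $F_j=z+1/j$ and $F=z$. At the origin $c_o=3$, but $|F_j|^2_h\notin L^p$ for $p\ge2$. Here $b=1$, so the range in Theorem \ref{stab} cannot be enlarged in general.
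\end{rem}

\section{Lempert's problem}

Lempert \cite{Lem} asked whether a $C^2$ metric $h$ on a holomorphic Hilbert bundle has Nakano semi-positive curvature if it is an increasing limit of $C^2$ metrics $h_j$ with this property. The affirmative answer in \cite{LXYZ} combines the $L^2$ existence theorem with its converse from \cite{DNWZ}. We use only the Bochner-Kodaira identity. The device of correcting a test form for each $h_j$ is familiar from homogenization theory.

The question is local. So let the bundle be $B\times H$, with $H$ a Hilbert space, and regard metrics as $C^2$ maps into the invertible positive operators on $H$. After shrinking $B$, an increasing sequence with limit $h$ satisfies the hypotheses of the next theorem.

\begin{thm}
Let $h,h_j$ be $C^2$ metrics on $B\times H$ such that $C^{-1}I\le h_j\le CI$ and $h_j(z)\to h(z)$ strongly for each $z$. If the curvature of every $h_j$ is Nakano semi-positive, then so is that of $h$.
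\end{thm}

\begin{proof}
For an $H$-valued form $\alpha=\sum\alpha_kd\bar z_k$ put
$$\delta_h\alpha=h^{-1}\sum_k\pa_k(h\alpha_k),\qquad\overline\nabla\alpha=(\dpa_l\alpha_k)_{k,l},\qquad N_h(\alpha)=-\sum_{k,l}\big\langle\big(\dpa_l(h^{-1}\pa_kh)\big)\alpha_k,\alpha_l\big\rangle_h .$$
Nakano semi-positivity means $N_h\ge0$. Write $(\cdot,\cdot)_h$ and $\|\cdot\|_h$ for the $L^2$ product and norm on $B$. For smooth compactly supported $\alpha$, integration by parts gives the Bochner-Kodaira identity
\begin{equation}\label{BK}
\int_BN_h(\alpha)=\|\dpa\alpha\|_h^2+\|\delta_h\alpha\|_h^2-\|\overline\nabla\alpha\|_h^2 .
\end{equation}
The operators $\dpa$ and $\delta_h$ have constant principal parts. So convolution extends \eqref{BK} to all compactly supported $\alpha$ with $\alpha,\dpa\alpha,\delta_h\alpha\in L^2$, and shows that $\overline\nabla\alpha\in L^2$ for such $\alpha$.

Fix a $(0,1)$-form $v$ with constant coefficients. Let $Z$ be the Hilbert space of $\dpa$-closed $H$-valued $(0,1)$-forms in $L^2(B)$. By the Riesz theorem there is $v^j\in Z$ with
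$$(v^j,w)_{h_j}=(v,w)_h\qquad\text{for all }w\in Z .$$
Taking $w=v^j-v$ gives $\|v^j-v\|\le C\|(h-h_j)v\|\to0$. Taking $w=\dpa\eta$, with $\eta$ a test section, gives $h_j\delta_{h_j}v^j=h\delta_hv$.

Let $\zeta$ be a real test function, and put $\alpha^j=\zeta v^j$ and $\alpha=\zeta v$. Then, in $L^2$,
$$\dpa\alpha^j=\dpa\zeta\wedge v^j\to\dpa\alpha,\qquad\delta_{h_j}\alpha^j=\sum_k(\pa_k\zeta)v^j_k+\zeta\,h_j^{-1}h\,\delta_hv\to\delta_h\alpha .$$
Since $N_{h_j}\ge0$, the identity \eqref{BK} for $h_j$ yields
$$\limsup_j\|\overline\nabla\alpha^j\|^2_{h_j}\le\|\dpa\alpha\|_h^2+\|\delta_h\alpha\|_h^2 .$$
In particular $\overline\nabla\alpha^j$ is bounded in $L^2$, so it converges weakly to $\overline\nabla\alpha$. As $h_j\overline\nabla\alpha\to h\overline\nabla\alpha$ in $L^2$,
$$\|\overline\nabla\alpha^j\|^2_{h_j}\ge2\operatorname{Re}(\overline\nabla\alpha^j,\overline\nabla\alpha)_{h_j}-\|\overline\nabla\alpha\|^2_{h_j}\longrightarrow\|\overline\nabla\alpha\|_h^2 .$$
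Now \eqref{BK} for $h$ gives $\int_B\zeta^2N_h(v)\ge0$. Since $\zeta$ and $v$ are arbitrary, $N_h\ge0$.
\end{proof}

\end{document}
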